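# Turbulence effects on supernova neutrinos along a single line of sight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutrinos from a Galactic supernova will cross one realization of the turbulence behind the shock and will be detected with limited energy resolution. We prove, for two or three flavors in Gaussian turbulence, that the energy-binned transition probabilities of a single realization obey a classical rate equation. Its rates must be evaluated at the actual density along the path, not at the mean density. The small parameter is $\varepsilon=(k_0L)^{-1/2}$, where $L$ is the size of the turbulent region and $k_0$ is the smallest eigenvalue splitting. Kolmogorov amplitudes up to order $\varepsilon^{1/3}$ are allowed, whereas ordinary weak coupling requires amplitudes below $\varepsilon^2$. The mean square error vanishes as a power of $\varepsilon$. We also derive the distribution of the probabilities at fixed energy, and extend the rate equation across the forward and reverse shocks. Energy smearing removes the scatter due to interference but leaves the scatter due to the large eddies.

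## I. Introduction

The region behind the shock of a core-collapse supernova is turbulent. A few seconds after bounce its density reaches the Mikheyev-Smirnov-Wolfenstein (MSW) resonances, where fluctuations drive transitions between the matter eigenstates. These transitions combine with those at the shocks and must be understood before the neutrino signal can be interpreted. For a review see [1].

The first studies used $\delta$-correlated noise and obtained equations for the ensemble mean [2,3] and variance [4]. Friedland and Gruzinov [5] treated a Kolmogorov spectrum at lowest order, expanding about the mean profile. Kneller and Volpe [6] computed three flavor ensembles numerically. They found uniform distributions in the resonant channel, roughly exponential ones in the non-resonant channels, and a strong sensitivity through phase effects. They left open how much of this survives smearing over energy and over the source. The fully depolarized distributions were related to random matrices in [7]. The size of the source and the power spectrum were studied numerically in [8,9]. In [10] individual realizations were treated in a rotating wave approximation, and long wavelengths were found to suppress transitions. More recently a memory kernel equation for the ensemble mean was studied in [11], and a large scatter between realizations was reported in [12].

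Related results exist in other fields. In random waveguides, the mode powers are known to diffuse and to self-average over frequency [13]. Those results assume short-range fluctuations about a deterministic background, which may vary slowly [14]. Spectral averaging has also been examined perturbatively for axion-photon conversion [15]. Master equations have rigorous error bounds when the noise amplitude times its correlation length is small [16]. In a supernova this product is large, because the largest eddies are as big as the turbulent region.

In this paper we solve the problem in that regime, without expanding in the transition probability or in the large-scale fluctuations. We are not aware of an earlier controlled result there, either for a single realization or for the distribution. Separating slow from fast noise is a familiar approximation for qubits [17]. Here we bound its error and combine it with an estimate of the variance of the energy average. Section II describes the model. Section III states the results, proves them and works out the two flavor case. Section IV gives our conclusions.

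## II. The model

We take $N=2$ or $3$ flavors and, as in [6], omit neutrino self-interactions. In the mass basis

$$
i\frac{d\psi}{dr}=\big(xM+V(r)\,ee^{T}\big)\psi ,\qquad 0\le r\le L. \tag{1}
$$

Here $x=1/2E$, and $M$ is the diagonal matrix of the distinct squared masses $m_i^2$. Phases are chosen so that $e_i=|U_{ei}|>0$. For antineutrinos $V$ changes sign. The variable $x$ lies in a fixed compact interval $I\subset(0,\infty)$.

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues and $u_i$ the real unit eigenvectors, and put

$$
k_{ij}=\lambda_i-\lambda_j,\qquad a_i=e\cdot u_i .
$$

For $V\neq0$ the eigenvalues solve $V\sum_i e_i^2/(\lambda-xm_i^2)=1$, so they are simple. As $V\to\pm\infty$ one escapes, and the others tend to the distinct eigenvalues $x\mu_a$ of $xM$ compressed to $e^\perp$. The smallest splitting $k_0$, over all real $V$ and all $x\in I$, is therefore positive. We use units with $k_0=1$. The perturbation formulae then show that all derivatives of $\lambda_i$ and $u_i$ with respect to $V$ and $x$ are bounded uniformly in $V$.

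Energy averaging is governed by

$$
h_{ij}=\partial_xk_{ij}=u_i^TMu_i-u_j^TMu_j\qquad(i\ne j),
$$

which is an analytic function of $V/x$. We assume $e^TMe\ne\mu_a$, and for $N=3$ that the squared masses are not equally spaced. Both conditions hold for the measured parameters. Then $h_{ij}$ is nonzero at $V/x=0$ and at $\pm\infty$, so it has finitely many zeros, each of finite order. If $1/\beta$ is the highest order, with $\beta=1$ when there are no zeros, then

$$
\big|\{x\in I:\ |h_{ij}(V/x)|\le s\}\big|\le c\,s^{\beta}\quad\text{for all }V\text{ and }s>0. \tag{2}
$$

For two flavors the only zero is simple and $\beta=1$. For $N=3$ we also need $d=\lambda_1+\lambda_3-2\lambda_2$. The same argument, applied to $d/x$, shows that $d$ obeys (2) with some positive exponent.

The potential is

$$
V(r)=\bar V(r)+A(r)F(r),\qquad \langle F(r)F(r')\rangle=\int\frac{dk}{2\pi}\,\Phi(k)\,e^{ik(r-r')}, \tag{3}
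$$

where $F$ is a stationary Gaussian field of zero mean. Usually $A=\bar V$. We set $\varepsilon=L^{-1/2}$ and make two assumptions, with arbitrary fixed constants $c_n$ and $1<\alpha\le2$.

(i) $\langle F^2\rangle$, $|\bar V|$ and $|A|$ are at most $c_0$. The $n$th derivatives of $\bar V$ and $A$ are bounded by $c_n\varepsilon^{3n/2}$.

(ii) With $\Phi_{\max}(k)=c_0\varepsilon^2\max(k^{-2},k^{-\alpha})$, we have $\Phi\le\Phi_{\max}$ for $k>0$. Also $k^n|\Phi^{(n)}|\le\Phi_{\max}$ for $k\ge\varepsilon$ and $n\le4$.

The first assumption lets the background vary on any scale above $L^{3/4}$. The second keeps the number of transitions finite, but allows it to be large.

The spectrum of [6] is

$$
\Phi(k)=\pi(\alpha-1)\,C_\star^2\,k_\star^{\alpha-1}|k|^{-\alpha}\quad\text{for }|k|>k_\star=\pi/L, \tag{4}
$$

and zero otherwise. It satisfies (ii) when $C_\star=O(\varepsilon^{2-\alpha})$. This means $C_\star=O(\varepsilon^{1/3})$ for the Kolmogorov index $\alpha=5/3$, and $C_\star=O(1)$ for $\alpha=2$. Ordinary weak coupling requires $C_\star\ll k_\star/\bar V\sim\varepsilon^2$.

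For orientation, take two flavors at the high (H) resonance with $E=20$ MeV, $\sin2\theta_{13}=0.29$ and $L=5\times10^4$ km. Then $\varepsilon\approx0.015$ and $\varepsilon^{1/3}\approx0.25$, while $k_\star/\bar V\approx2\times10^{-4}$.

The quantities of interest are the matter basis probabilities

$$
P_{ij}=\big|u_i(V(L))^T\,S\,u_j(V(0))\big|^2,
$$

where $S$ is the evolution matrix of (1).

## III. Analytic results: the effect of turbulence on the probabilities

### A. One realization and the ensemble

For a given realization define the rates

$$
\gamma_{ij}(r)=A(r)^2\,a_i^2a_j^2\,\Phi(k_{ij})\Big|_{V=V(r)} \tag{5}
$$

and let $p_{ij}$ be the value at $r=L$ of the solution of

$$
\frac{dp_{ij}}{dr}=\sum_{l\ne i}\gamma_{il}\,(p_{lj}-p_{ij}),\qquad p_{ij}(0)=\delta_{ij}. \tag{6}
$$

The rates have the golden rule form. They are random, because they contain the realized density.

Below, $\delta>0$ is arbitrary. Constants $c$ may depend on $\delta$, on the fixed data of Section II and on the test functions $w$ and $g$, but not on $\varepsilon$.

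**Result 1 (one realization).** *For every bounded detector response $w$,*

$$
\left\langle\Big|\int_I w(x)\,(P_{ij}-p_{ij})\,dx\Big|^2\right\rangle\le c\,\varepsilon^{\beta-\delta}. \tag{7}
$$

At a single energy $P_{ij}$ is not close to $p_{ij}$. To describe its scatter, fix the realization and run a diffusion on the simplex from $r=0$ to $L$. It starts at the vertex $P_i=\delta_{ij}$ and has generator

$$
\mathcal L_r=\sum_{i<l}\gamma_{il}(r)\Big[P_iP_l(\partial_i-\partial_l)^2-(P_i-P_l)(\partial_i-\partial_l)\Big]. \tag{8}
$$

Call its endpoint $P^*$. Its mean obeys (6).

**Result 2 (the distribution).** *For every $x\in I$ and every polynomial $g$,*

$$
\big|\langle g(P_{1j},\dots,P_{Nj})\rangle-\langle g(P^*)\rangle\big|\le c\,\varepsilon^{-\delta}\big(\varepsilon+\langle\mathcal D\rangle\big),\qquad
\mathcal D=\frac1L\int_0^L\frac{\varepsilon\,dr}{d^2+\varepsilon}. \tag{9}
$$

*The term $\mathcal D$ is absent if $N=2$ or if $g$ is linear. In particular $\langle P_{ij}\rangle=\langle p_{ij}\rangle+O(\varepsilon^{1-\delta})$.*

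The term $\mathcal D$ matters only if the profile lingers at a density where the three levels are equally spaced. By (2) for $d$, its integral over $I$ is bounded by a positive power of $\varepsilon$ for every profile.

Finally, let the potential jump from a fixed value $V_{\rm in}$ at the reverse shock $r=0$, and to a fixed value $V_{\rm out}$ at the forward shock $r=L$. Define

$$
P^{\rm sh}_{ij}=|u_i(V_{\rm out})^TSu_j(V_{\rm in})|^2,
$$

$$
J^{\rm r}_{aj}=\big(u_a(V(0))\cdot u_j(V_{\rm in})\big)^2,\qquad
J^{\rm s}_{ia}=\big(u_i(V_{\rm out})\cdot u_a(V(L))\big)^2 .
$$

**Result 3 (the shocks).** *For continuously differentiable $w$,*

$$
\left\langle\Big|\int_I w\,\big(P^{\rm sh}-J^{\rm s}p\,J^{\rm r}\big)_{ij}\,dx\Big|^2\right\rangle\longrightarrow0\quad\text{as }\varepsilon\to0. \tag{10}
$$

In the proofs we put $\eta=\varepsilon^{\delta_0}$, with $\delta_0>0$ small, and take $\varepsilon$ small. We write $X\lesssim Y$ for $X\le c\,\eta^{-\kappa}Y$, where $\kappa$ does not depend on $\delta_0$. Choosing $\delta_0$ small at the end gives the factors $\varepsilon^{-\delta}$.

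We use two standard facts. Let $\xi$ be a centered Gaussian field with covariance $C$. Let $\Psi$ be a smooth functional with bounded derivative $G(s)=\delta\Psi/\delta\xi(s)$. Then Novikov's formula [18] and the Gaussian Poincaré inequality [19] state that

$$
\mathbb E[\xi(r)\Psi]=\int C(r-s)\,\mathbb E\,G(s)\,ds,\qquad
\operatorname{Var}\Psi\le\mathbb E\iint C(r-s)G(r)G(s)\,dr\,ds. \tag{11}
$$

### B. The large scales

Let $\vartheta$ be a smooth even function with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Write $F=F_<+\xi$, where the two fields are independent and $\xi$ has spectrum $\Phi_>(k)=\Phi(k)\vartheta(k/\eta)$. Assumption (ii) and four integrations by parts give, for the covariance $C$ of $\xi$,

$$
|C(t)|\lesssim\varepsilon^2(1+|t|)^{-4},\qquad \sup\Phi_>\lesssim\varepsilon^2 . \tag{12}
$$

Call $F_<$ *regular* if, throughout $[0,L]$,

$$
|F_<|\le\eta^{-1/2},\qquad |F_<^{(n)}|\le\varepsilon\eta^{n-1},\qquad |F_<(r)-F_<(r')|\le\eta^{-1/2}\varepsilon^{1/2}.
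$$

These bounds are required for $1\le n\le n_0$ and $|r-r'|\le1/\varepsilon$. The integer $n_0$ depends only on $\delta_0$ and is fixed below.

By (i) and (ii), the three quantities have standard deviations $O(1)$, $O(\varepsilon\eta^{n-1/2})$ and $O(\varepsilon^{1/2})$. Each threshold is larger by the factor $\eta^{-1/2}$. On a unit interval we have $\sup|f|\le\int(|f|+|f'|)$, and there are only polynomially many unit intervals or pairs of them. Markov's inequality with a high Gaussian moment therefore shows that irregular fields have probability $O(\varepsilon^2)$. They are negligible in (7), (9) and (10).

From now on we fix a regular $F_<$, and $\mathbb E$ denotes the average over $\xi$. The smooth potential $W=\bar V+AF_<$ obeys

$$
|W^{(n)}|\le c\,\varepsilon\eta^{n-1},\qquad |W(r)-W(r')|+|A(r)-A(r')|\le c\,\eta^{-1/2}\varepsilon^{1/2} \tag{13}
$$

in the same ranges. Until stated otherwise, $\lambda_i$, $u_i$, $a_i$ and $\gamma_{ij}$ are evaluated at $W(r)$.

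Let $S_0(r)$ be the evolution matrix for the potential $W$, and let $\tilde U(r)$ have columns $u_i$. We claim that

$$
\tilde U(r)^TS_0(r)\tilde U(0)=\operatorname{diag}\big(e^{-i\varphi_i(r)}\big)+O(\varepsilon),\qquad \varphi_i'=\lambda_i+O(\varepsilon), \tag{14}
$$

with $\varphi_i(0)=0$. The second estimate also holds after one or two $x$ derivatives.

We prove this by adiabatic iteration [20]. Say that $B$ has *order $m$* if $\partial_r^n\partial_x^lB=O(\varepsilon\eta^{m+n})$ for $l\le2$ and $n<n_0-m$. In the frame $\tilde U$ the Hamiltonian is $D+B$, with $D=\operatorname{diag}(\lambda_i)$ and $B=-i\tilde U^T\tilde U'$. By (13) and $\varepsilon\le\eta$, this $B$ has order $0$.

Suppose now that $B$ has order $m$ and that $D-\operatorname{diag}(\lambda_i)$ is diagonal of order $0$. Define the anti-Hermitian matrix

$$
Z_{ij}=-B_{ij}/(D_i-D_j)\quad(i\neq j),\qquad Z_{ii}=0 .
$$

It has order $m$, because the gaps exceed $1/2$ and $\partial_r^nD=O(\eta^n)$ for $n\ge1$. The commutator $[D,Z]$ cancels the off-diagonal part of $B$, so

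$$
e^{-Z}(D+B)e^{Z}-ie^{-Z}(e^Z)'=(D+\operatorname{diag}B)+B_{\rm new}.
$$

Every term of $B_{\rm new}$ contains $Z'$ or at least two factors of order $m$. Hence $B_{\rm new}$ has order $m+1$.

We stop when $\eta^m\le\varepsilon^2$, and take $n_0=m+1$. The remainder is $O(\varepsilon^3)$, and dropping it over the length $\varepsilon^{-2}$ costs $O(\varepsilon)$. The accumulated change of frame is $1+O(\varepsilon)$. Taking $\varphi_i'=D_i$ proves (14).

The amplitude $\chi=\tilde U(0)^TS_0(r)^\dagger\psi$ now satisfies

$$
i\chi'=\xi(r)Q(r)\chi,\qquad Q_{ij}=A\,a_ia_j\,e^{i\varphi_{ij}}+O(\varepsilon),\qquad\varphi_{ij}=\varphi_i-\varphi_j. \tag{15}
$$

The Hermitian matrix $Q$ does not depend on $\xi$. We denote the evolution matrix of (15) by $S_I(r,s)$.

### C. The small scales and the distribution

Let $\chi(0)$ be a unit vector independent of $\xi$. Consider polynomials $g$ that are homogeneous of a fixed degree $n$ in each of $\chi$ and $\bar\chi$. They form a finite-dimensional space, which we equip with the maximum norm on the unit sphere.

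For Hermitian $Q$, let $X_Qg$ be the derivative of $g$ along the flow $e^{-itQ}\chi$. We extend $X_Q$ linearly to all matrices and write $X_{ij}$ when $Q$ is the $(i,j)$ matrix unit. Clearly $\|X_Q\|\le c\|Q\|$.

For $s<r$,

$$
\frac{\delta\chi(r)}{\delta\xi(s)}=-i\tilde Q\chi(r),\qquad \tilde Q=S_I(r,s)Q(s)S_I(r,s)^\dagger .
$$

Novikov's formula then gives the exact equation

$$
\frac{d}{dr}\mathbb E\,g(\chi(r))=\int_0^rC(r-s)\,\mathbb E\big[(X_{\tilde Q}X_{Q(r)}g)(\chi(r))\big]\,ds. \tag{16}
$$

Put $t=r-s$. We have $\mathbb E\|\tilde Q-Q(s)\|\le c\int_s^r\mathbb E|\xi|\lesssim\varepsilon t$. Also, by (13)–(15),

$$
Q_{ij}(r-t)=\big(Aa_ia_je^{i\varphi_{ij}}\big)(r)\,e^{-ik_{ij}(r)t}+O\big(\varepsilon(1+t)^2\big).
$$

We make these replacements in (16) and extend the $t$ integral to infinity. By (12) the error is $\lesssim[\varepsilon^3+\varepsilon^2(1+r)^{-3}]\|g\|$, whose integral over $[0,L]$ is $\lesssim\varepsilon\|g\|$. What remains is $\mathbb E\,\mathcal R_rg$, where

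$$
\mathcal R_r=A^2\sum_{ijlm}a_ia_ja_la_m\,\hat C(k_{ij})\,e^{i(\varphi_{ij}+\varphi_{lm})}X_{ij}X_{lm},\qquad \hat C(k)=\int_0^\infty C(t)e^{-ikt}dt. \tag{17}
$$

Here $|\hat C|+|\hat C'|\lesssim\varepsilon^2$, $\operatorname{Re}\hat C=\Phi_>/2$ and $\hat C(0)=0$.

The phase in (17) cancels identically when $i=j$ and $l=m$, or when $(l,m)=(j,i)$. Terms of the first kind vanish because $\hat C(0)=0$. Those of the second kind sum to

$$
\mathcal R^0_r=\sum_{i<j}\Big[\frac{\gamma_{ij}}4\big(X_{\sigma_1}^2+X_{\sigma_2}^2\big)-\ell_{ij}X_{\sigma_3}\Big],\qquad \ell_{ij}=A^2a_i^2a_j^2\operatorname{Im}\hat C(k_{ij}), \tag{18}
$$

where the Pauli matrices act on the pair $(i,j)$.

This operator generates random unitary rotations of $\chi$, so its evolution does not increase the maximum norm. It commutes with rephasings of the components of $\chi$. On functions of $P_i=|\chi_i|^2$ it reduces to (8), because $X_{\sigma_3}P_i=0$ and

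$$
(X_{\sigma_1}^2+X_{\sigma_2}^2)P_i=-4(P_i-P_j),\qquad (X_{\sigma_1}P_i)^2+(X_{\sigma_2}P_i)^2=4P_iP_j .
$$

Let $g_r$ solve $\partial_rg_r=-\mathcal R_r^0g_r$ with $g_L=g$, and take $\|g\|=1$, so that $\|g_r\|\le1$. Up to an error $\lesssim\varepsilon$, the difference $\mathbb E\,g(\chi(L))-g_0(\chi(0))$ is the sum of the remaining terms of (17). Each has the form

$$
\int_0^Le^{i\Omega(r)}b(r)\,dr,\qquad \Omega'=\omega+O(\varepsilon),\qquad\omega=k_{ij}+k_{lm},
$$

with $|b|\lesssim\varepsilon^2$ and $|\omega'|\le c\varepsilon$. Moreover $|b'|\lesssim\varepsilon^3$, by (13), (15) and $\mathbb E|\xi|\lesssim\varepsilon$.

Set $v=\omega/(\omega^2+\varepsilon)$, so that

$$
e^{i\Omega}=\frac{\varepsilon\,e^{i\Omega}}{\omega^2+\varepsilon}-iv\,(e^{i\Omega})'+O(\varepsilon|v|).
$$

We integrate the middle term by parts. The bounds $|v|\le\varepsilon^{-1/2}$, $|v|\le1+(\omega^2+\varepsilon)^{-1}$ and $|v'|\le c\varepsilon/(\omega^2+\varepsilon)$ give

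$$
\Big|\int_0^Le^{i\Omega}b\,dr\Big|\lesssim\varepsilon+\frac1L\int_0^L\frac{\varepsilon\,dr}{\omega^2+\varepsilon}.
$$

For these terms $|\omega|\ge1$, except when $N=3$ and $\omega=\pm d$. Therefore

$$
\big|\mathbb E\,g(\chi(L))-g_0(\chi(0))\big|\lesssim\varepsilon+\mathcal D_W, \tag{19}
$$

where $\mathcal D_W$ is $\mathcal D$ evaluated on $W$.

If $g$ is linear in the $P_i$, so is $g_r$. The terms with $\omega=\pm d$ then vanish. Indeed, they would transform under rephasing like $\chi_1\chi_3\bar\chi_2^2$ or its conjugate, and no monomial $\chi_a\bar\chi_b$ does so.

It remains to replace $W$ by $V=W+A\xi$. There are three changes.

- The bases at the ends change by $O(|\xi(0)|+|\xi(L)|)$. With (14), and with $\chi(0)$ the $j$th basis vector, this gives $P_{ij}=|\chi_i(L)|^2+O(\varepsilon+|\xi(0)|+|\xi(L)|)$.
- The rates change by $O(\varepsilon^2|\xi|)$. Both evolutions are contractions, so by Duhamel's formula they differ by $O(\varepsilon^2\int_0^L|\xi|\,dr)$.
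- The integrand of $\mathcal D_W$ is at most $c$ times that of $\mathcal D$, plus $c\,\xi^2/\varepsilon$.

Each added error has root mean square $\lesssim\varepsilon$. Any polynomial in the $P_i$ can be made homogeneous using $\sum_iP_i=1$. Averaging (19) over $F_<$ thus proves Result 2.

### D. The average over energy

Let $\chi(0)$ and a Hermitian matrix $T$ with $\|T\|\le1$ depend on $x$ but not on $\xi$. We shall show that

$$
\Psi=\int_Iw\,\chi(L)^\dagger T\chi(L)\,dx\quad\text{obeys}\quad\operatorname{Var}_\xi\Psi\lesssim\varepsilon^\beta . \tag{20}
$$

The functional derivative of $\Psi$ is

$$
G(r)=\int_Iw\operatorname{tr}\big[Q(r)Y(r)\big]dx,\qquad Y(r)=i\big[S_I(L,r)^\dagger TS_I(L,r),\ \chi(r)\chi(r)^\dagger\big].
$$

The matrix $Y$ is bounded and satisfies $Y(r)=S_I(r,r')Y(r')S_I(r,r')^\dagger$. By (11) and (12),

$$
\operatorname{Var}_\xi\Psi\le\mathbb E\,q[G],\qquad q[G]=\int\frac{dk}{2\pi}\Phi_>(k)|\hat G(k)|^2\lesssim\varepsilon^2\int|G|^2dr, \tag{21}
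$$

where $\hat G$ is the Fourier transform of $G$ extended by zero.

Divide $[0,L]$ into $O(1/\varepsilon)$ equal blocks of length at most $1/\varepsilon$. On the block beginning at $r_n$ write

$$
G(r)=\sum_{ij}\int_Iw\,\big(Aa_ia_jY_{ji}\big)(r_n)\,e^{i\varphi_{ij}(r)}dx+G_{\rm e}(r).
$$

Call the terms with $i=j$ collectively $G_{\rm d}$, and the others $G_{\rm o}$. Since $\sqrt q$ is a seminorm, we may treat the three parts separately.

*The remainder.* Novikov's formula and (12) give $\|\partial_r\mathbb E\,S_I(r,r_n)\|\le c\int|C|\lesssim\varepsilon^2$. In the Frobenius norm $\|S_I-1\|^2=2\operatorname{Re}\operatorname{tr}(1-S_I)$, so $\mathbb E\|S_I(r,r_n)-1\|^2\lesssim\varepsilon$ on a block. With (13) and (15) this gives $\mathbb E|G_{\rm e}|^2\lesssim\varepsilon$. Hence $\mathbb E\,q[G_{\rm e}]\lesssim\varepsilon^2L\varepsilon=\varepsilon$.

*The diagonal part.* The function $G_{\rm d}$ is a bounded step function with $O(1/\varepsilon)$ jumps. Let $\varrho$ be a Schwartz function of unit integral whose Fourier transform is supported in $[-1,1]$, and put $\varrho_\eta(t)=\eta\varrho(\eta t)$. Since $\Phi_>$ vanishes on $[-\eta,\eta]$, subtracting $\varrho_\eta*G_{\rm d}$ does not change $q$. The difference is bounded and has $L^1$ norm $O(1/\varepsilon\eta)$. Hence $q[G_{\rm d}]\lesssim\varepsilon$.

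*The off-diagonal part.* We claim that for $i\ne j$ and any function $z$ with $|z|\le1$,

$$
\int_{\rm block}\Big|\int_Iz(x)\,e^{i\varphi_{ij}(r,x)}dx\Big|^2dr\lesssim\varepsilon^{\beta-1}. \tag{22}
$$

No smoothness of $z$ is required. This is essential, because $Y$ varies rapidly with energy.

Put $h(x)=h_{ij}(W(r_n)/x)$. For $r\ne r'$ in the block write $\varphi_{ij}(r,x)-\varphi_{ij}(r',x)=(r-r')f(x)$. By (13) and (14),

$$
|f'-h|\le s/2,\qquad |f''|+|h'|\le c,\qquad\text{with }s=c\,\eta^{-1/2}\varepsilon^{1/2}.
$$

By (2), the part of $z$ supported where $|h|\le2s$ contributes at most $c\,s^{2\beta}/\varepsilon\lesssim\varepsilon^{\beta-1}$. Summing (2) over dyadic ranges of $|h|$ also gives

$$
\Lambda=\int_{|h|\ge s}\frac{dx}{|h|}\le c\,s^{\beta-1}\log(1/s)\lesssim\varepsilon^{(\beta-1)/2}.
$$

Introduce the weight $m=|h|\,\vartheta(h/s)$. The rest of $z$ can be written as $\sqrt m\,\tilde z$, with $\int|\tilde z|^2dx\le\Lambda$. Let $\mathcal T$ map $\tilde z$ to the function $r\mapsto\int\sqrt m\,\tilde z\,e^{i\varphi_{ij}}dx$ on the block. The kernel of $\mathcal T\mathcal T^\dagger$ is

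$$
K(r,r')=\int_Im(x)\,e^{i(r-r')f(x)}dx .
$$

On the support of $m$ we have $|f'|\ge|h|/2$ and $|m'|\le c$. It follows that $|m/f'|\le2$ and $|(m/f')'|\le c/|h|$. One integration by parts gives

$$
|K(r,r')|\le c\min\Big(1,\frac{1+\Lambda}{|r-r'|}\Big).
$$

The norm of a Hermitian kernel is at most its largest absolute row integral, so $\|\mathcal T\|^2\lesssim1+\Lambda$. The rest of $z$ thus contributes $\lesssim(1+\Lambda)\Lambda\lesssim\varepsilon^{\beta-1}$, which proves (22).

Summing over the blocks, $q[G_{\rm o}]\lesssim\varepsilon^2\,\varepsilon^{-1}\varepsilon^{\beta-1}=\varepsilon^\beta$. This establishes (20).

Now take $T$ to be the $i$th coordinate projector and $\chi(0)$ the $j$th basis vector. The linear case of (19) identifies $\mathbb E\Psi$ with the binned solution of (6), up to an error $\lesssim\varepsilon$. The replacement of $W$ by $V$ was estimated in Section III C. This proves Result 1.

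### E. The forward and reverse shocks

With the shocks present, put $\chi_a(0)=u_a(W(0))\cdot u_j(V_{\rm in})$ and $t_a=u_i(V_{\rm out})\cdot u_a(W(L))$. By (14),

$$
P^{\rm sh}_{ij}=\Big|\sum_at_a\,e^{-i\varphi_a(L)}\chi_a(L)\Big|^2+O(\varepsilon).
$$

This has the form covered by (20), so only its average over $\xi$ is needed. By (19) the diagonal terms give $(J^{\rm s}pJ^{\rm r})_{ij}$, after replacing $W$ by $V$ as before. We must show that the interference terms vanish on binning.

Take $a\ne b$. Since $\mathcal R^0_r$ commutes with rephasings,

$$
\mathcal R_r^0(\chi_a\bar\chi_b)=-\zeta(r)\,\chi_a\bar\chi_b .
$$

Here $\operatorname{Re}\zeta\ge0$ by the contraction property, and $|\partial_x\zeta|\lesssim\varepsilon^2$ by (18). The error in (19) vanishes after integration over $I$ if $\delta_0$ is small enough. Each interference term therefore reduces to

$$
\int_Iz(x)\,e^{-iLf(x)}dx,\qquad |z|\le c,\quad|z'|\lesssim1,\quad f=\varphi_{ab}(L,x)/L .
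$$

Let $\mu$ be the distribution of the values of $W$ along the path, and set $h_\mu(x)=\int h_{ab}(V/x)\,\mu(dV)$. Then $f'=h_\mu+O(\varepsilon)$ and $|f''|\le c$. For fixed $s>0$, we insert the cutoff $\vartheta(h_\mu/s)$ and integrate by parts. For small $\varepsilon$ this bounds the integral by

$$
c\,\big|\{x\in I:|h_\mu|\le2s\}\big|+c\,\eta^{-\kappa}\varepsilon^2/s^2 . \tag{23}
$$

By (i) and Markov's inequality, $\int V^2d\mu\le R^2$ except with probability $O(R^{-2})$. The probability measures obeying this bound form a weakly compact set. On that set $h_\mu$ depends continuously on $\mu$, uniformly for $x\in I$.

Each $h_\mu$ is analytic for $x>0$, because the splittings exceed a constant times $x$ for every $V$. It also tends to $h_{ab}(0)\ne0$ as $x\to\infty$. It therefore has finitely many zeros in $I$. By compactness the first term of (23) tends to zero with $s$, uniformly in $\mu$. Taking $\varepsilon\to0$, then $s\to0$, then $R\to\infty$ proves Result 3.

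### F. Two flavor mixing and what survives smearing

We now return to rates evaluated at $V(r)$. For two flavors put $\Delta=\delta m^2/2E$ and $k^2=(V-\Delta\cos2\theta)^2+\Delta^2\sin^22\theta$. The solution of (6) is

$$
p_{12}=\frac{1-e^{-\tau}}2,\qquad \tau=\frac{\Delta^2\sin^22\theta}{2}\int_0^L\frac{A^2\,\Phi(k)}{k^2}\,dr. \tag{24}
$$

Linearizing in $\tau$ and replacing $V$ by a linear mean profile recovers Eq. (11) of [5].

The generator (8) becomes Legendre's operator in $1-2P$. In the sense of (9), $P=P_{12}$ then has the density

$$
\sum_{l\ge0}(2l+1)\,\mathsf P_l(1-2P)\,\big\langle e^{-l(l+1)\tau/2}\big\rangle , \tag{25}
$$

where $\mathsf P_l$ are the Legendre polynomials. For large $\tau$ it is uniform.

For given $\tau\ll1$ the moments are $n!(\tau/2)^n$ at leading order. This is an exponential law, as found for white noise in [21], with mean proportional to $C_\star^2\sin^22\theta$. Both limits have the forms seen numerically in [6].

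The variance of (25) is

$$
\operatorname{Var}P=\tfrac1{12}\big\langle1+2e^{-3\tau}-3e^{-2\tau}\big\rangle+\tfrac14\operatorname{Var}\big(e^{-\tau}\big). \tag{26}
$$

The first term comes from interference, and Result 1 shows that binning removes it. The second comes from the large eddies. It survives, because $\tau$ is a smooth function of energy.

To see that this effect exceeds our errors, take $A=\bar V$ constant and the spectrum (4). The law of $F(Ly)/C_\star$, for $0\le y\le1$, does not depend on $\varepsilon$. Let $\tau_0$, $\bar k$ and the matter angle $\tilde\theta$ be computed at the mean density, with $\cos2\tilde\theta=(\Delta\cos2\theta-\bar V)/\bar k$. Taylor expansion of $k^{-2-\alpha}$, whose derivatives are bounded, gives

$$
\frac\tau{\tau_0}=1+(2+\alpha)\frac{\bar V\cos2\tilde\theta}{\bar k}\,\frac1L\int_0^LF\,dr+O(C_\star^2), \tag{27}
$$

$$
\frac{\langle\tau\rangle}{\tau_0}=1+\frac{2+\alpha}2\,\frac{C_\star^2\bar V^2}{\bar k^2}\Big[(4+\alpha)\cos^22\tilde\theta-1\Big]+O(C_\star^4). \tag{28}
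$$

For Kolmogorov turbulence at fixed $\tau_0$ we have $C_\star\propto\varepsilon^{1/3}$. A bin on one side of the resonance then fluctuates by order $\varepsilon^{1/3}$, while the root mean square error in (7) is $O(\varepsilon^{1/2-\delta})$. At resonance the mean probability shifts by order $\varepsilon^{2/3}$, while the error in (9) is $O(\varepsilon^{1-\delta})$. *Results 1 and 2 would therefore be false if the rates were evaluated at the mean density.* For $\alpha=2$, fixed $\tau_0$ means fixed $C_\star$, and the scatter does not decrease with $\varepsilon$ at all.

Equation (28) shows that large eddies suppress transitions at the resonance and enhance them far from it. At the H resonance with $\alpha=5/3$ the leading correction is about $-20\,C_\star^2$.

The other smearings listed in [6] are also covered, for either number of flavors. By convexity, (7) still holds after averaging $P-p$ over source points and arrival times, however the rays are correlated. For two rays with the same $A$, Duhamel's formula gives

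$$
|p_{ij}[V_1]-p_{ij}[V_2]|\le\frac cL\int_0^L|V_1-V_2|\,dr .
$$

Rays that share their large eddies therefore have nearly the same $p$, even when their $P_{ij}$ are uncorrelated.

Finally, we can say what information (24) carries. Take the power law (4) with known $\alpha$, the resonant channel $\cos2\theta>0$, and a realization with $V>0$. Then

$$
\tau\propto\Delta^{1-\alpha/2}\int\frac{\rho(dv)}{[\cosh(\ln\Delta-v)-\cos2\theta]^{1+\alpha/2}}, \tag{29}
$$

where $\rho$ is the distribution of $\ln V$ along the path with weight $C_\star^2k_\star^{\alpha-1}A^2V^{-1-\alpha/2}dr$.

Expanding in $\cos2\theta$ writes the kernel as a positive combination of powers $\operatorname{sech}^{n}$, with real $n>1$. Each power has Fourier transform $2^{n-1}|\Gamma((n+i\omega)/2)|^2/\Gamma(n)>0$, so the convolution is injective. Since (29) is analytic in $\ln\Delta$, its values on any energy interval determine $\rho$ uniquely. They are insensitive to the order in which the densities occur.

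## IV. Conclusions

We have derived, with error bounds, the evolution of neutrinos through turbulence whose correlation length is as large as the region it fills. Our findings are as follows.

- For one realization, the energy-binned two or three flavor probabilities follow the rate equation (6), with rates taken at the actual density. The mean square error is $O(\varepsilon^{\beta-\delta})$, where $\beta>0$ always and $\beta=1$ for two flavors.
- At fixed energy the probabilities are distributed as the diffusion (8) with random rates. For two flavors this gives (25), which interpolates between the exponential and uniform shapes found in [6].
- After binning, the phase effects between the two shocks disappear and the shocks act as classical jump matrices.
- Smearing does not reduce the signal to its ensemble mean. For two flavors, the limiting signal determines a weighted distribution of the density along the line of sight.

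Several limitations remain. The results are asymptotic: we have not evaluated the constants or compared with numerical ensembles, and Result 3 comes without a rate. For three flavors $\beta=1$ requires the zeros of $h_{ij}$ to be simple, which we have not checked for the measured parameters. The three flavor $k_0$ is set by the low resonance, so $\varepsilon$ is larger than in our two flavor estimate.

The mixing angles, the bin width and the bound on the number of transitions are held fixed as $\varepsilon\to0$. The resonant regime of very small $\theta_{13}$ in [6], now excluded by experiment, is therefore not covered. The inversion of (29) is unique but ill conditioned. Non-Gaussian turbulence and neutrino self-interactions require further work.
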